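\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{{\mathcal D}^{1,2}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A sharp Coulomb-Sobolev inequality and symmetry of zero-mass groundstates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study groundstates of the zero-mass Schr\"odinger-Poisson-Slater equation
\[
-\Delta u+(I_2\star|u|^p)\,|u|^{p-2}u=|u|^{s-2}u\quad\text{in }\R^N,\qquad N\ge3,
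\]
with no symmetry assumption. Mercuri, Moroz, and Van Schaftingen asked whether they are radial and unique. We show that they are, in every dimension, for an open set of exponents $(p,s)$. At the center of this set, $p=(N+2)/(N-1)$ and $s=2(N+1)/(N-1)$, we find the best constant in the associated Coulomb-Sobolev inequality and all of its optimizers. They are the rescaled translates of $(1+|x|^2)^{-(N-1)/2}$. For $N=4$ this is the quadratic case $p=2$, $s=10/3$. The inequality strengthens a sharp Gagliardo-Nirenberg inequality of Del Pino and Dolbeault. Since the Coulomb term is repulsive, symmetrization is not available. We instead eliminate the potential from the equation and apply a weighted Bochner identity.
\end{abstract}

\section{Introduction}

This paper determines the groundstates of a zero-mass equation with Coulomb repulsion, in the class of all finite energy functions, for an open set of exponents.

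Consider the Schr\"odinger-Poisson-Slater equation
\begin{equation}\label{sps}
-\Delta u+\phi_u\,|u|^{p-2}u=|u|^{s-2}u\quad\text{in }\R^N,\qquad \phi_u=I_2\star|u|^p,
\end{equation}
where $N\ge3$, $I_2$ is the fundamental solution of $-\Delta$, and
\begin{equation}\label{range}
p>1,\qquad p+1<s<2^\ast=\frac{2N}{N-2}.
\end{equation}
On radial functions, \eqref{sps} is the case $q=2$, $b=N-1$ of the ball-mass equation of Perera \cite{P}, and \eqref{range} is the subcritical superscaled regime of that paper. The theory in \cite{P} is a radial one. Our concern is whether the least energy is lowered when this restriction is dropped.

\subsection{Coulomb-Sobolev inequality}

Integrals are over $\R^N$ unless indicated otherwise. Set
\[
T(u)=\int|\nabla u|^2\,dx,\qquad D(u)=\int\phi_u\,|u|^p\,dx=\int|\nabla\phi_u|^2\,dx,\qquad P(u)=\int|u|^s\,dx .
\]
The Coulomb-Sobolev space $E^p$ consists of the weakly differentiable $u:\R^N\to\R$ with $T(u)+D(u)<\infty$. A solution of \eqref{sps} will mean a distributional solution in $E^p$. A groundstate is a nontrivial solution at which
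\[
\E(u)=\frac12\,T(u)+\frac1{2p}\,D(u)-\frac1s\,P(u)
\]
is smallest among all nontrivial solutions. Define $\theta\in(\frac1{p+1},1)$ and the quotient $Q$ by
\begin{equation}\label{quot}
\frac1s=\theta\,\frac{N-2}{2N}+(1-\theta)\,\frac{N+2}{2Np},\qquad
Q(u)=\frac{T(u)^{\theta/2}\,D(u)^{(1-\theta)/2p}}{P(u)^{1/s}} .
\end{equation}
This quotient is unchanged by the rescalings $u\mapsto c\,u(\ell\,\cdot)$ and by translations. We rely on the following result.

\begin{theorem}[{\cite[Theorems 1 and 2]{MMV}}]\label{thm:mmv}
Assume \eqref{range}. Then $E^p\subset L^s(\R^N)\cap L^{2^\ast}(\R^N)$, and $S(p,s):=\inf_{E^p\setminus\{0\}}Q$ is positive and attained.
\end{theorem}

We call the minimizers of $Q$ optimizers. Up to rescaling they are the groundstates (see Lemma \ref{lem:gs}). The first two open questions listed in \cite{MMV} ask whether they are radial and whether they are unique. The difficulty is that Schwarz symmetrization decreases $T$ but increases $D$. Also, the system for $(u,\phi_u)$ is not cooperative, so the usual moving plane argument does not apply.

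\subsection{Main results}

Set
\begin{equation}\label{exp}
p_0=\frac{N+2}{N-1},\qquad s_0=\frac{2\,(N+1)}{N-1},\qquad U(x)=\big(1+|x|^2\big)^{-(N-1)/2}.
\end{equation}
The pair $(p_0,s_0)$ satisfies \eqref{range}. Our first result, Theorem \ref{thm:sharp}, is the sharp inequality
\begin{equation}\label{sharp}
\int|u|^{s_0}dx\le C_N\int|\nabla u|^2\,dx\,\left(\int\big(I_2\star|u|^{p_0}\big)\,|u|^{p_0}dx\right)^{2/(N+2)},
\end{equation}
where
\[
C_N=\frac1{(N-1)^2}\left(\frac{N\,(N-2)}{m_N}\right)^{2/(N+2)},\qquad m_N=\frac{\pi^{N/2}\,\Gamma(N/2)}{\Gamma(N)} .
\]
Equality holds only for the rescaled translates of $U$. Consequently, up to sign and translation, the only groundstate is
\begin{equation}\label{Ustar}
U_\ast(x)=\left(\frac{\kappa}{1+\kappa^2\,|x|^2/(N^2-1)}\right)^{(N-1)/2},\qquad \kappa=\frac{(N+1)^2\,(N-1)}{N\,(N-2)} .
\end{equation}
Table \ref{tab} lists the two lowest dimensions. Our second result, Theorem \ref{thm:sym}, states that the groundstate is still unique and radial for all $(p,s)$ in a neighborhood of $(p_0,s_0)$.

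These are not weak coupling results, since $D(U_\ast)/T(U_\ast)=2/(N-1)$. They do not cover the whole range \eqref{range}, however. The neighborhood comes from a compactness argument, and we make no claim about the case $N=3$, $p=2$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$ & $p_0$ & $s_0$ & $C_N$ & $U_\ast$\\
\hline
$3$ & $5/2$ & $4$ & $\frac14\,(12/\pi^2)^{2/5}$ & $96/(9+128\,|x|^2)$\\
\hline
$4$ & $2$ & $10/3$ & $\frac19\,(48/\pi^2)^{1/3}$ & $\big(600/(64+375\,|x|^2)\big)^{3/2}$\\
\hline
\end{tabular}
\caption{Best constant and groundstate in dimensions three and four.}\label{tab}
\end{table}

\subsection{Related work}

\emph{Existence.} For $N=3$ and $p=2$, the Coulomb-Sobolev inequality originates with Lions \cite{Lions}, and equation \eqref{sps} was analyzed by Ruiz \cite{R} and by Ianni and Ruiz \cite{IR}. Optimizers were obtained by Bellazzini, Frank, and Visciglia \cite{BFV} for $p=2$ and in \cite{MMV} for general $p$. The recent papers \cite{MP,MMP,P,HP} construct eigenvalues and many further solutions by scaling-based minimax methods.

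\emph{Symmetry.} For the equation with positive frequency, minimizers are known to be radial when the Coulomb term is a small perturbation of the local problem (see \cite{GPV,WS}). Symmetry breaking in other regimes is shown in \cite{R,BG}. The sharp interface analog is the liquid drop problem, recently solved by Chodosh and Gianocca \cite{CG}. They integrate the Euler-Lagrange equation against a weight for which the Coulomb term becomes explicit, and estimate what is left by a geometric inequality. Our proof follows this general strategy with different ingredients.

\emph{Sharp inequalities.} The function $U$ is an optimizer of one of the Gagliardo-Nirenberg inequalities of Del Pino and Dolbeault \cite{DD}, and $U^{p_0}$ is an optimizer of Lieb's Hardy-Littlewood-Sobolev inequality \cite{Lieb}. Carlen, Carrillo, and Loss \cite{CCL} connected these two inequalities through a fast diffusion flow, and the exponents \eqref{exp} are the ones in their work. Pairing the potential of a density $\rho$ with $\Delta\rho^{(N-2)/(N+2)}$, as we do, is the computation behind Dolbeault's use of the Yamabe flow in \cite{Dol}. The identity in Lemma \ref{lem:bochner} belongs to the family used by Obata \cite{O} and by Gidas and Spruck \cite{GS}.

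\subsection{Outline of the paper}

Section \ref{sec:sol} contains the regularity and integrability properties of solutions. In Section \ref{sec:sharp} we prove \eqref{sharp}. The main step is Proposition \ref{prop:key}, an inequality for all nonnegative solutions that bounds the Coulomb energy from below in terms of a Lebesgue norm. In Section \ref{sec:sym} we show that $U_\ast$ is nondegenerate and deduce symmetry and uniqueness for nearby exponents.

\section{Solutions and groundstates}\label{sec:sol}

In this section $(p,s)$ is any pair satisfying \eqref{range}. We write $\D$ for the space of functions in $L^{2^\ast}(\R^N)$ with gradient in $L^2$, so that $u,\phi_u\in\D$ for $u\in E^p$. We fix a smooth function $0\le\eta\le1$ that equals $1$ on $B_1$ and is supported in $B_2$, and set $\eta_R=\eta(\cdot/R)$.

\subsection{Regularity and integral identities}

\begin{lemma}\label{lem:reg}
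If $u$ is a solution of \eqref{sps}, then $u$ and $\phi_u$ are of class $C^2$ and tend to zero at infinity, and
\begin{equation}\label{ratios}
T(u)=\theta\,P(u),\qquad D(u)=(1-\theta)\,P(u).
\end{equation}
If $P(u)$ stays bounded and $(p,s)$ stays in a compact subset of the range \eqref{range}, then $u$ and $\phi_u$ stay bounded in $C^{1,1/2}(\R^N)$.
\end{lemma}

\begin{proof}
By Kato's inequality, $-\Delta|u|\le|u|^{s-2}\,|u|$. The coefficient $|u|^{s-2}$ lies in $L^r$ with $r=2^\ast/(s-2)>N/2$. The local maximum principle \cite[Theorem 4.1]{HL} therefore gives $|u(x)|\le C\norm[L^{2^\ast}(B_1(x))]{u}$, with $C$ controlled by $r$ and $\norm[2^\ast]{u}$. So $u$ is bounded and tends to zero at infinity. The same then holds for $\phi=\phi_u$, since $\phi\in L^{2^\ast}$ and $-\Delta\phi=|u|^p$. Interior $W^{2,m}$ and Schauder estimates give $C^2$ regularity, together with $C^{1,1/2}$ bounds in terms of $T(u)$ and $D(u)$.

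Testing \eqref{sps} with $\eta_Ru$ and letting $R\to\infty$ gives $T+D=P$. Next we test \eqref{sps} with $\eta_R\,x\cdot\nabla u$, test $\Delta\phi+|u|^p=0$ with $\frac1p\,\eta_R\,x\cdot\nabla\phi$, and add. The terms of order zero combine into $\eta_R\,x\cdot\nabla\big(\frac1p\,\phi\,|u|^p-\frac1s\,|u|^s\big)$. Integrating by parts and letting $R\to\infty$ gives
\[
\frac{N-2}{2}\,T+\frac{N+2}{2p}\,D=\frac Ns\,P .
\]
These two identities and \eqref{quot} yield \eqref{ratios}, and the uniform bounds follow.
\end{proof}

\subsection{Groundstates}

Set
\[
e=\frac\theta2+\frac{1-\theta}{2p}-\frac1s=\frac{(p+1)\,\theta-1}{Np}>0,\qquad
P_{p,s}=\left(\frac{S(p,s)}{\theta^{\theta/2}\,(1-\theta)^{(1-\theta)/2p}}\right)^{1/e}.
\]

\begin{lemma}\label{lem:gs}
Every optimizer can be rescaled to a solution of \eqref{sps}. Every nontrivial solution $u$ satisfies $P(u)\ge P_{p,s}$, and the following are equivalent: $P(u)=P_{p,s}$; $u$ is an optimizer; $u$ is a groundstate.
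\end{lemma}

\begin{proof}
An optimizer satisfies $-\Delta u+\mu_1\,\phi_u\,|u|^{p-2}u=\mu_2\,|u|^{s-2}u$ with $\mu_1,\mu_2>0$. The function $c\,u(\ell\,\cdot)$ solves \eqref{sps} if $c^{2p-2}\ell^{-4}=\mu_1$ and $c^{s-2}\ell^{-2}=\mu_2$, and these equations have a positive solution because $s\ne p+1$. For a nontrivial solution, \eqref{ratios} gives
\[
Q(u)=\theta^{\theta/2}\,(1-\theta)^{(1-\theta)/2p}\,P(u)^e,\qquad \E(u)=e\,P(u).
\]
The remaining claims follow from this and Theorem \ref{thm:mmv}.
\end{proof}

\subsection{Comparison with the potential}

\begin{lemma}\label{lem:comp}
Let $u\ge0$ be a nontrivial solution of \eqref{sps} and set $K=\norm[\infty]{u}^{s-p-1}$. Then $u\le K\phi_u$, $\norm[\infty]{u}\ge1$, and
\begin{equation}\label{sub}
\Delta u\ge\frac12\,\phi_u\,u^{p-1}\quad\text{wherever }Ku^{s-p-1}\le\frac12 .
\end{equation}
Moreover, $u\in L^p(\R^N)$ and $\phi_u\in L^r(\R^N)$ for all $r>N/(N-2)$.
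\end{lemma}

\begin{proof}
Write $\phi=\phi_u$. We have $-\Delta(u-K\phi)\le u^{s-1}-Ku^p\le0$, so $u\le K\phi$ by the maximum principle. At a maximum point of $u$ the equation gives $\phi\le u^{s-p}=Ku$, so $K^2\ge1$. Since $u^{s-1}\le Ku^{s-p-1}\,\phi\,u^{p-1}$, we also obtain \eqref{sub}.

In particular, $u$ is subharmonic outside a ball $B_{R_0}$, and hence $u\le C\,|x|^{2-N}$. Testing \eqref{sub} with $\eta_R-\eta_{R_0}$ for $R>2R_0$ gives
\[
\frac12\int(\eta_R-\eta_{R_0})\,\phi\,u^{p-1}dx\le C+\frac C{R^2}\int_{B_{2R}\setminus B_R}u\,dx\le C .
\]
So $u^p\le K\phi\,u^{p-1}$ is integrable. The last claim follows from the Hardy-Littlewood-Sobolev inequality, since $u^p\in L^1\cap L^\infty$.
\end{proof}

\section{The sharp inequality}\label{sec:sharp}

In this section $(p,s)=(p_0,s_0)$. It is convenient to write
\[
\sigma=\frac1{N-1},\qquad p=1+3\sigma,\qquad s=2+4\sigma,\qquad M(u)=\int|u|^{2+2\sigma}dx .
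\]
Here $\theta=(N-1)/(N+1)$ and $Q^s=T\,D^{2/(N+2)}/P$.

\begin{theorem}\label{thm:sharp}
Let $N\ge3$. Inequality \eqref{sharp} holds for all $u\in E^{p_0}$. Equality holds if and only if $u=c\,U(\ell\,(\cdot-x_0))$ for some $c\in\R$, $\ell>0$, and $x_0\in\R^N$. The groundstates of \eqref{sps} for $(p,s)=(p_0,s_0)$ are the functions $\pm U_\ast(\cdot-x_0)$.
\end{theorem}

We prepare the proof in the next two subsections.

\subsection{Weighted Bochner inequality}

\begin{lemma}\label{lem:bochner}
Let $u\in C^2(\R^N)\cap L^\infty(\R^N)\cap\D$ be nonnegative and let $\Omega=\{u>0\}$. Assume that $\Delta u=0$ outside $\Omega$ and that $u^{-2\sigma}\Delta u\in L^2(\Omega)$. On $\Omega$ set
\[
Y=\frac{|\nabla u|^2}{u},\qquad Z=\Delta u-\sigma Y .
\]
Then $u^{-2\sigma}\,Y\in L^2(\Omega)$ and
\begin{equation}\label{bochner}
\int_\Omega u^{-4\sigma}Z\,\Delta u\,dx\ge\frac1{1+\sigma}\int_\Omega u^{-4\sigma}Z^2\,dx .
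\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be a smooth positive function that is constant outside a compact set, and let $\beta$ be smooth on $(0,\infty)$. We have
\[
|\nabla^2w|^2-(\Delta w)^2=\operatorname{div}\Big(\frac12\,\nabla|\nabla w|^2-\Delta w\,\nabla w\Big).
\]
Multiplying by $\beta(w)$ and integrating by parts twice gives
\[
\int\beta(w)\big(|\nabla^2w|^2-(\Delta w)^2\big)\,dx=\int\Big(\frac32\,\beta'(w)\,|\nabla w|^2\Delta w+\frac12\,\beta''(w)\,|\nabla w|^4\Big)dx .
\]
Take $\beta(w)=w^{1-N}$ and write $G=|\nabla w|^2/w$. The resulting quadratic form factors:
\begin{equation}\label{factor}
\int w^{1-N}\Big|\nabla^2w-\frac{\Delta w}N\,\mathrm{Id}\Big|^2dx=\frac{N-1}N\int w^{1-N}\Big(\Delta w-\frac N2\,G\Big)(\Delta w-NG)\,dx .
\end{equation}

Suppose first that $0\le u\in C_c^\infty(\R^N)$. For $\eps>0$ set $v=u+\eps$, $Y_\eps=|\nabla u|^2/v$, and $w=v^{-2\sigma}$. Since $N\sigma=1+\sigma$, we have $w^{1-N}=v^2$ and
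\begin{gather*}
\Delta w-\frac N2\,G=-2\sigma\,v^{-2\sigma-1}(\Delta u-\sigma Y_\eps),\\
\Delta w-NG=-2\sigma\,v^{-2\sigma-1}(\Delta u+Y_\eps).
\end{gather*}
So \eqref{factor} implies
\begin{equation}\label{beps}
\int(u+\eps)^{-4\sigma}(\Delta u-\sigma Y_\eps)(\Delta u+Y_\eps)\,dx\ge0 .
\end{equation}

Now let $u$ be as in the statement. Then $\Delta u\in L^2$, and hence $\nabla^2u\in L^2$. By Hardy's inequality, $\nabla^2(\eta_Ru)\to\nabla^2u$ in $L^2$. The inequality $\norm[4]{\nabla f}^2\le C\norm[\infty]{f}\norm[2]{\nabla^2f}$ then shows that $\nabla(\eta_Ru)\to\nabla u$ in $L^4$. Mollifying $\eta_Ru$ and passing to the limit with $\eps$ fixed, we see that \eqref{beps} holds for $u$.

Expanding \eqref{beps} and using Young's inequality gives
\[
\int(u+\eps)^{-4\sigma}\,Y_\eps^2\,dx\le C\int(u+\eps)^{-4\sigma}(\Delta u)^2\,dx\le C\int_\Omega u^{-4\sigma}(\Delta u)^2\,dx
\]
with $C$ independent of $\eps$. So $u^{-2\sigma}Y\in L^2(\Omega)$ by monotone convergence. Both $\nabla u$ and $\Delta u$ vanish outside $\Omega$, so dominated convergence in \eqref{beps} gives
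\[
\int_\Omega u^{-4\sigma}Z\,(\Delta u+Y)\,dx\ge0 .
\]
This is \eqref{bochner}, because $\Delta u+Y=N\Delta u-(N-1)\,Z$.
\end{proof}

\subsection{Lower bound for the Coulomb energy of solutions}

\begin{proposition}\label{prop:key}
If $u\ge0$ is a nontrivial solution of \eqref{sps}, then $M(u)<\infty$ and
\begin{equation}\label{key}
M(u)\,P(u)\le\frac{N\,(N-2)}{(N-1)^2}\;T(u)\,D(u).
\end{equation}
\end{proposition}

\begin{proof}
Write $\phi=\phi_u$. By Lemmas \ref{lem:reg} and \ref{lem:comp}, $u\in L^p\cap L^\infty$, so $M(u)<\infty$. Since $2(N+2)/N>N/(N-2)$ for $N\ge3$, Lemma \ref{lem:comp} and the H\"older inequality also give
\begin{equation}\label{int}
\int\phi^2u^{2\sigma}dx\le\norm[2(N+2)/N]{\phi}^2\Big(\int u^p\,dx\Big)^{2/(N+2)}<\infty .
\end{equation}
The equation reads $\Delta u=\phi\,u^{3\sigma}-u^{1+4\sigma}$. So $\Delta u=0$ outside $\Omega=\{u>0\}$, and
\begin{equation}\label{elim}
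\phi\,u^{\sigma}=u^{-2\sigma}\Delta u+u^{1+2\sigma}\quad\text{in }\Omega .
\end{equation}
By \eqref{int} and $P(u)<\infty$, we have $u^{-2\sigma}\Delta u\in L^2(\Omega)$. Thus Lemma \ref{lem:bochner} applies.

We test the Poisson equation $-\Delta\phi=u^p$ with $\Lambda_\eps=(u+\eps)^{1-\sigma}-\eps^{1-\sigma}\in\D$. Outside $\Omega$ we have $\Delta\Lambda_\eps=0$. In $\Omega$,
\[
\Delta\Lambda_\eps=(1-\sigma)(u+\eps)^{-\sigma}(\Delta u-\sigma Y_\eps),\qquad
|\phi\,\Delta\Lambda_\eps|\le\phi\,u^\sigma\cdot u^{-2\sigma}\big(|\Delta u|+Y\big),
\]
and the last expression is a product of two $L^2$ functions. Integrating by parts with the cutoffs $\eta_R$, whose contribution vanishes in the limit by Hardy's inequality, gives
\[
\int u^p\Lambda_\eps\,dx=\int\nabla\phi\cdot\nabla\Lambda_\eps\,dx=-\int\phi\,\Delta\Lambda_\eps\,dx .
\]
Since $0\le\Lambda_\eps\le u^{1-\sigma}$, we may let $\eps\to0$. Using \eqref{elim}, we obtain
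\begin{equation}\label{local}
\frac{M}{1-\sigma}=-\int_\Omega\phi\,u^{-\sigma}Z\,dx=-\int_\Omega uZ\,dx-\int_\Omega u^{-4\sigma}Z\,\Delta u\,dx .
\end{equation}

The potential no longer appears on the right. We have
\[
-\int_\Omega uZ\,dx=-\int u\,\Delta u\,dx+\sigma\,T=(1+\sigma)\,T,
\]
so the Cauchy-Schwarz inequality gives
\[
(1+\sigma)^2\,T^2\le P\int_\Omega u^{-4\sigma}Z^2\,dx .
\]
By \eqref{bochner}, the last integral in \eqref{local} is therefore at least $(1+\sigma)\,T^2/P$. Since $P-T=D$, it follows that
\[
\frac M{1-\sigma}\le(1+\sigma)\Big(T-\frac{T^2}P\Big)=(1+\sigma)\,\frac{TD}P .
\]
This is \eqref{key}, as $1-\sigma^2=N(N-2)/(N-1)^2$.
\end{proof}

\subsection{Best constant and optimizers}

Lieb's theorem \cite{Lieb}, applied to the density $|u|^p$, states that
\begin{equation}\label{hls}
\frac{N\,(N-2)\,D(u)}{m_N}\le\left(\frac{M(u)}{m_N}\right)^{(N+2)/N},
\end{equation}
with equality if and only if $|u|^p$ is a rescaled translate of $(1+|x|^2)^{-(N+2)/2}=U^p$.

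From now on $w=1+|x|^2$. We will use the formula
\begin{equation}\label{lap}
\Delta w^{-j}=2j\,(2j+2-N)\,w^{-j-1}-4j\,(j+1)\,w^{-j-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By \eqref{lap}, $\phi_U=w^{-(N-2)/2}/(N(N-2))$. We have $\int w^{-N}dx=m_N$, and inversion in the unit sphere shows that $\int w^{-N-1}dx=\int|x|^2\,w^{-N-1}dx=m_N/2$. Hence
\[
P(U)=\frac{m_N}2,\qquad T(U)=(N-1)^2\,\frac{m_N}2,\qquad D(U)=\frac{m_N}{N\,(N-2)},
\]
and $U$ gives equality in \eqref{sharp}.

Let $u$ be any optimizer, which exists by Theorem \ref{thm:mmv}. Then $|u|$ is also an optimizer, and by Lemma \ref{lem:gs} we may assume after rescaling that $|u|$ solves \eqref{sps}. Applying first \eqref{key} and then \eqref{hls} gives
\[
\frac PT\le\frac1{(N-1)^2}\,\frac{N\,(N-2)\,D}{M}\le\frac1{(N-1)^2}\left(\frac{N\,(N-2)\,D}{m_N}\right)^{2/(N+2)}=C_N\,D^{2/(N+2)}.
\]
So \eqref{sharp} holds for an optimizer, and therefore for all functions in $E^{p_0}$. Since $U$ gives equality, so does $u$. This forces equality in \eqref{hls}, so $|u|$ is a rescaled translate of $U$. Finally, $u/|u|\in H^1_{\rm loc}(\R^N)$ takes only the values $\pm1$ and is therefore constant.

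By \eqref{lap},
\begin{equation}\label{eqU}
-\Delta U+N\,(N-1)(N-2)\,\phi_U\,U^{p-1}=(N^2-1)\,U^{s-1}.
\end{equation}
So for $c,\ell>0$, the function $c\,U(\ell\,\cdot)$ solves \eqref{sps} exactly when $c^{6\sigma}\ell^{-4}=N(N-1)(N-2)$ and $c^{4\sigma}\ell^{-2}=N^2-1$. This means $c^{2\sigma}=\kappa$ and $\ell^2=\kappa^2/(N^2-1)$. The last assertion now follows from Lemma \ref{lem:gs}.
\end{proof}

Dividing \eqref{sharp} by $T\,M^{2/N}$ and using \eqref{hls} gives the following chain.

\begin{corollary}\label{cor:gn}
For every nonzero $u\in\D$ with $M(u)<\infty$,
\[
\frac{(N-1)^2\,m_N^{2/N}\,P(u)}{T(u)\,M(u)^{2/N}}\le\left(\frac{N\,(N-2)\,m_N^{2/N}\,D(u)}{M(u)^{(N+2)/N}}\right)^{2/(N+2)}\le1 .
\]
\end{corollary}

\begin{remark}
The inequality between the two ends of this chain is the sharp Gagliardo-Nirenberg inequality of \cite{DD} for these exponents. The corollary thus bounds the Hardy-Littlewood-Sobolev deficit of $|u|^{p_0}$ by the Gagliardo-Nirenberg deficit of $u$. In \cite{CCL} the first deficit is written as a time integral of the second along a flow, whereas no evolution is involved here. A bound of the same kind by the Sobolev deficit is in \cite{Dol,DJ}.
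\end{remark}

\section{Symmetry and uniqueness results}\label{sec:sym}

\begin{theorem}\label{thm:sym}
For each $N\ge3$ there exists $\delta>0$ such that the following holds whenever $|p-p_0|+|s-s_0|<\delta$. Equation \eqref{sps} has exactly one groundstate up to sign and translation, and it is radially symmetric about a point. Equivalently, $Q$ has exactly one optimizer up to rescaling, sign, and translation, and $S(p,s)$ equals the infimum of $Q$ over radial functions.
\end{theorem}

The proof combines Theorem \ref{thm:sharp} with nondegeneracy and compactness, as is usual in local uniqueness arguments. The tail needs some care, because there is no mass term and groundstates are not known to be positive when $p<2$.

\subsection{Nondegeneracy}

\begin{proposition}\label{prop:nd}
Let $(p,s)=(p_0,s_0)$. If $v,z\in\D$ satisfy
\begin{equation}\label{lin}
-\Delta v+(p-1)\,\phi_{U_\ast}U_\ast^{p-2}\,v+U_\ast^{p-1}z=(s-1)\,U_\ast^{s-2}\,v,\qquad-\Delta z=p\,U_\ast^{p-1}\,v,
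\end{equation}
then $v$ is a linear combination of $\partial_1U_\ast,\dots,\partial_NU_\ast$.
\end{proposition}

\begin{proof}
After the rescaling that takes $U_\ast$ to $U$ (see \eqref{eqU}), system \eqref{lin} becomes $Lv=0$, where
\[
L=L_0+\frac3w+\K,\qquad L_0=-\Delta-\frac{(N+1)(N+3)}{w^2},
\]
and $\K v=N\,(N^2-4)\,w^{-3/2}\,I_2\star(w^{-3/2}v)$. These operators define bounded symmetric forms on $\D$, and the form of $\K$ is nonnegative.

By stereographic projection, the eigenvalues of $-\Delta v=\mu\,w^{-2}v$ in $\D$ are $\mu_k=(N+2k)(N+2k-2)$ for $k\ge0$ (see, e.g., \cite{BE}). The eigenspace of $\mu_0$ is spanned by $w^{-(N-2)/2}$. That of $\mu_1$ is spanned by the $N+1$ functions $w^{-(N-2)/2}H$, where $H=x_i/w$ or $H=2/w-1$. Since $\mu_1<(N+1)(N+3)<\mu_2$, the form of $L_0$ has index $N+2$.

Let $\V$ be the span of the $N+2$ functions $U$, $U/w$, and $x_iU/w$. The eigenfunctions above give $w\,\K U=(N+2)\,U$ and $w\,\K(HU)=(N-2)\,HU$. Together with \eqref{lap}, this yields
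\begin{align*}
wL_0\,U&=-(N-1)\,U-4\,(N+1)\,U/w, & wL\,U&=6\,U-4\,(N+1)\,U/w,\\
wL_0\,(U/w)&=-3\,(N+1)\,U/w, & wL\,(U/w)&=2\,U-2\,(N+1)\,U/w,\\
wL_0\,(x_iU/w)&=-(N+1)\,x_iU/w, & wL\,(x_iU/w)&=0 .
\end{align*}
So $\V$ is invariant under $wL_0$ and $wL$, which are symmetric for the scalar product of $L^2(w^{-1}dx)$. This space contains $\D$ by Hardy's inequality.

The eigenvalues of $wL_0$ on $\V$ are negative, and $\dim\V$ equals the index of $L_0$. Hence the form of $L_0$ is nonnegative on the orthogonal complement $\V^\perp$ of $\V$ for this scalar product. Write $v=v_1+v_2$ with $v_1\in\V$ and $v_2\in\V^\perp$. Then
\[
0=\langle Lv,v_2\rangle=\langle Lv_2,v_2\rangle\ge3\int\frac{v_2^2}w\,dx,
\]
so $v\in\V$. On the span of $U$ and $U/w$, the operator $wL$ has determinant $-4\,(N+1)\ne0$. Hence $v$ is a combination of the functions $x_iU/w=-\partial_iU/(N-1)$.
\end{proof}

\subsection{Compactness of groundstates}

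\begin{lemma}\label{lem:cpt}
Let $(p_j,s_j)\to(p_0,s_0)$, and let $u_j\ge0$ be a groundstate for $(p_j,s_j)$ that attains its maximum at the origin. Then $u_j\to U_\ast$ uniformly in $\R^N$, and $I_2\star u_j^{p_j}\to\phi_{U_\ast}$ locally uniformly.
\end{lemma}

\begin{proof}
Write $\phi_j=I_2\star u_j^{p_j}$ and $P_0=P_{p_0,s_0}$. The value $Q(U)$ is continuous in $(p,s)$ near $(p_0,s_0)$, so $\limsup S(p_j,s_j)\le S(p_0,s_0)$ by Theorem \ref{thm:sharp}. Lemma \ref{lem:gs} then gives
\begin{equation}\label{upper}
\limsup_{j\to\infty}\int u_j^{s_j}\,dx\le P_0 .
\end{equation}
By Lemma \ref{lem:reg}, $u_j$ and $\phi_j$ are bounded in $\D\cap C^{1,1/2}(\R^N)$. So for any points $x_j$, a subsequence of $(u_j,\phi_j)(\cdot+x_j)$ converges locally uniformly to a pair $(u,\phi)\in\D\times\D$. We have $-\Delta\phi=u^{p_0}$, so $\phi=\phi_u$ and $u$ solves \eqref{sps} for $(p_0,s_0)$. If $u\ne0$, then $P(u)\ge P_0$ by Lemma \ref{lem:gs}.

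For $x_j=0$, the limit is nonzero because $u_j(0)\ge1$ by Lemma \ref{lem:comp}. By \eqref{upper} and Fatou's lemma it is a groundstate. Its maximum is at the origin, so it equals $U_\ast$. Suppose that $u_j(x_j)\ge c>0$ along a subsequence with $|x_j|\to\infty$. This would produce a second nonzero limit, and the left side of \eqref{upper} would be at least $2P_0$. So the convergence is uniform.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sym}}

We first show that, for $(p,s)$ near $(p_0,s_0)$, there is only one nonnegative groundstate with a maximum at the origin. Otherwise there are $(p_j,s_j)\to(p_0,s_0)$ and two such groundstates $u_j\ne\tilde u_j$, with potentials $\phi_j$ and $\tilde\phi_j$. We drop the index $j$ and set
\[
v=u-\tilde u,\qquad z=\phi-\tilde\phi,\qquad m=\max\{u,\tilde u\}.
\]
Below, $c$ and $C$ are positive constants independent of $j$.

For $t,\tau\ge0$ with $t\ne\tau$, Taylor's formula gives
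\[
B(t,\tau):=\frac{t^p-\tau^p}p-\tau^{p-1}(t-\tau)\ge c\,\max\{t,\tau\}^{p-2}\,(t-\tau)^2 .
\]
We have the pointwise identity
\[
(\phi\,u^{p-1}-\tilde\phi\,\tilde u^{p-1})\,v=\frac1p\,z\,(u^p-\tilde u^p)+\phi\,B(\tilde u,u)+\tilde\phi\,B(u,\tilde u).
\]
By Lemma \ref{lem:comp}, $m\le C\,(\phi+\tilde\phi)$, so the last two terms add up to at least $c\,m^{p-1}v^2$. All the terms are integrable, by the H\"older inequality and $\int\phi\,\tilde u^p\,dx=\int\nabla\phi\cdot\nabla\tilde\phi\,dx<\infty$. Subtracting the two equations and testing with $v$ therefore gives
\[
\int|\nabla v|^2\,dx+\frac1p\int|\nabla z|^2\,dx+c\int m^{p-1}v^2\,dx\le(s-1)\int m^{s-2}\,v^2\,dx .
\]
Since $s_0>p_0+1$, Lemma \ref{lem:cpt} provides $R$ such that $(s-1)\,m^{s-p-1}\le c$ outside $B_R$ for all large $j$. Hence
\begin{equation}\label{tail}
\int|\nabla v|^2\,dx+\frac1p\int|\nabla z|^2\,dx\le C\int_{B_R}v^2\,dx .
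\end{equation}

In particular, $\norm[L^2(B_R)]{v_j}\ne0$. Dividing $v_j$ and $z_j$ by this number, we obtain bounded sequences in $\D$. On any fixed ball, $u_j$ and $\tilde u_j$ are bounded away from zero for large $j$. There the normalized pair $(v_j,z_j)$ solves a linear system whose coefficients converge uniformly to those of \eqref{lin}. By elliptic estimates, a subsequence converges in $C^1_{\rm loc}$ to a solution $(v,z)\in\D\times\D$ of \eqref{lin} with $\norm[L^2(B_R)]{v}=1$. Proposition \ref{prop:nd} gives $v=\xi\cdot\nabla U_\ast$ for some $\xi\ne0$. On the other hand, $\nabla v_j(0)=0$ for all $j$, so $\nabla^2U_\ast(0)\,\xi=0$. This is impossible because $\nabla^2U_\ast(0)$ is negative definite.

Let $u$ denote this unique groundstate. Its compositions with orthogonal maps have the same properties, so $u$ is radial. By Lemma \ref{lem:cpt} and \eqref{sub}, after decreasing $\delta$ there is a radius $R$ such that $u>0$ on $\overline{B_R}$ and $u$ is subharmonic outside $B_R$. If $u$ vanishes on some sphere, the maximum principle shows that it vanishes outside that sphere. So $\{u>0\}$ is a ball or $\R^N$.

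If $\hat u$ is any groundstate, then $|\hat u|$ is an optimizer with the same values of $T$, $D$, and $P$. By \eqref{ratios} and the Euler-Lagrange equation of $Q$, it is again a groundstate, and hence a translate of $u$. Since $\hat u$ is continuous and $\{\hat u\ne0\}$ is connected, $\hat u$ does not change sign. The statement about optimizers follows from Lemma \ref{lem:gs}. \qed

\begin{remark}
Theorem \ref{thm:sym} answers the symmetry and uniqueness questions of \cite{MMV} for the Newtonian kernel and the exponents it covers. In particular, the equation $-\Delta u+(I_2\star u^2)\,u=|u|^{s-2}u$ in $\R^4$ has a unique groundstate up to sign and translation, which is radial, for all $s$ in an interval around $10/3$.
\end{remark}

\subsection{Applications to the ball-mass equation}

Let $u$ be radial, let $h_u(\rho)=\int_{B_\rho}|u|^p\,dx$, and let $\omega_{N-1}=|\partial B_1|$. By Newton's theorem,
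\[
D(u)=\frac1{\omega_{N-1}}\int_0^\infty\rho^{1-N}\,h_u^2(\rho)\,d\rho .
\]
Theorems \ref{thm:sharp} and \ref{thm:sym} therefore have the following consequence for the space $E^{p,2}_{N-1,\rm rad}(\R^N)$ of \cite{P}.

\begin{corollary}
For $p=p_0$, every $u\in E^{p,2}_{N-1,\rm rad}(\R^N)$ satisfies
\[
\int|u|^{s_0}dx\le C_N\int|\nabla u|^2\,dx\,\left(\frac1{\omega_{N-1}}\int_0^\infty\rho^{1-N}\,h_u^2(\rho)\,d\rho\right)^{2/(N+2)},
\]
and the constant is optimal. For $(p,s)$ as in Theorem \ref{thm:sym}, the radial solution of \eqref{sps} of least energy is unique up to sign, and every nonzero solution that is not a translate of it or of its negative has strictly larger energy.
\end{corollary}

\subsection{Concluding remarks and open problems}

We end with three questions that our method does not answer.

\begin{enumerate}
\item \emph{Size of the symmetry region.} The factorization \eqref{factor} matches the equation only at $(p_0,s_0)$, and we have no estimate for $\delta$. Are the groundstates radial for all $3<s<6$ when $N=3$ and $p=2$, or for all $3<s<4$ when $N=4$ and $p=2$?

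\item \emph{Riesz potentials.} For the Riesz kernel of order $\alpha\in(0,N)$, a rescaling of $U$ solves the analog of \eqref{sps} with $p=(N+\alpha)/(N-1)$ and $s=s_0$. Is it a groundstate? Identity \eqref{local} uses $\alpha=2$.

\item \emph{Other ball-mass exponents.} Let $q\ge2$, $b=N(q-1)-1$, $k=(Nq-2)/4$, and $p=(N+2)/2k$, and assume that $b>1$ and $p>1$. By \eqref{lap}, $(1+|x|^2)^{-k}$ solves the ball-mass equation of \cite{P} with $f(u)=4k\,(k+1)\,|u|^{2/k}u$ for a suitable normalization constant. This family contains $U$, for $q=2$, and the self-dual Chern-Simons soliton of Jackiw and Pi \cite{JP}, for $N=2$ and $q=3$. For which $q$ does it give the best radial constant?
\end{enumerate}

\end{document}
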